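\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\Cox{\hfill$\Box$\medskip}
\def\b{\beta}
\def\s{\sigma}
\def\G{\Gamma}
\def\L{\Lambda}
\def\phi{\varphi}

\begin{document}
\title{A short proof of total badness and Gibbsian recovery for evolving
Ising models on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of van Enter, Ermolaev, Iacobelli and
K\"ulske on the homogeneous Ising phases of a Cayley tree under independent
spin flips. From an explicit time on, every configuration is bad for the
intermediate phase, and every configuration is good for the plus and minus
phases.

The original proof follows the fixed points of time-dependent recursions and
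their basins of attraction. We instead compare effective fields with a single
number, which depends neither on time nor on the external field. The threshold
time is included, and non-zero fields need no separate argument. The same
steps give the earlier regime in which only some configurations are bad.
\end{abstract}

\noindent{\bf AMS 2020 subject classification:} 82B20, 82C20, 60K35.

\section{Introduction}

In this note we let the spins of a low-temperature Ising model on a Cayley
tree flip independently, and ask where the conditional probabilities of the
evolved measure are continuous. That such an evolution can destroy the Gibbs
property was discovered on the lattice in \cite{EFHR}; for the general theory
see \cite{EFS,Fer}.

On trees, van Enter, Ermolaev, Iacobelli and K\"ulske \cite{EEIK} found that
the answer depends on the initial phase. After an explicit time the
intermediate phase is ``totally bad'': every configuration is a point of
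essential discontinuity. After the same time the plus and minus phases have no
such point at all. These two regimes are preceded by one in which good and bad
configurations both occur.

Their proof conditions on a plus or a minus annulus and lets its width grow.
This leads to two time-dependent recursions with up to six fixed points
between them. For each initial phase one has to find the basin of attraction
in which each recursion starts. Recovery of the Gibbs property also uses a
uniform contraction constant. An external field moves all the fixed points
and is discussed separately.

We show that this analysis can be left out. Let $g(x)$ be the amount by which
one generation of the tree changes an effective field $x$ when no external
field is present. The function $g$ has one local maximum, at a point $c$, and
$g(c)$ is the critical external field. Total badness follows from two one-line
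estimates. Each plus generation raises the effective field by at least a fixed
amount until it reaches $c$, and from then on no conditioning can push it
below $c$. For recovery we show that the largest oscillation $D$ of an
effective field satisfies $g(c+D)\ge g(c)$, which forces $D=0$.

Much of the setting is borrowed. The two-layer description comes from
\cite{EFHR}. From \cite{EEIK} we take the recursion, the annuli, the
alternating configurations, and the ideas of a level which the fields cannot
cross and of contraction beyond the point $c$. There the level is one of the
time-dependent fixed points. Comparison with a constant field was used earlier
in \cite{BRZ} to prove phase coexistence for every realization of a weak random
field, and the one-sided stability of $c$ is studied in \cite{BEE}. The
amplification of a weak boundary field is the robustness of \cite{PS}. Later
work treats the Widom--Rowlinson model \cite{BKK} and, for sufficiently large
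times, finite-alphabet models \cite{BKS}. None of the results of these papers
is used in our proofs. Numbered statements of \cite{EEIK} refer to its arXiv
version.

\section{Background and notation}

\subsection{The static model and its three phases}

Consider the tree in which each vertex has $d+1$ neighbours, $d\ge2$, and fix
a root $o$. Generation $n$ consists of the vertices at distance $|v|=n$ from
$o$. We write $\G_n$ for the union of generations $0,\dots,n$, and $C(v)$ for
the set of children of $v$. The spins take the values $\pm1$, the external
field is $h_0$, and the inverse temperature satisfies $d\tanh\b>1$.

Summing out a spin in a field $x$ leaves a field $\phi(x)$ on its parent:
\begin{equation}\label{sum}
\sum_{s=\pm1}e^{\b\s s+xs}=Z(x)\,e^{\phi(x)\s}\quad(\s=\pm1),\qquad
\phi(x)=\frac12\ln\frac{\cosh(x+\b)}{\cosh(x-\b)} .
\end{equation}
The function $\phi$ is odd, strictly increasing and bounded by $\b$. Its
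derivative $\phi'(x)=\sinh2\b/(\cosh2\b+\cosh2x)$ decreases strictly in $|x|$,
from $\tanh\b$ to $0$. Hence there is a unique $c>0$ with $d\phi'(c)=1$. Put
\[
g(x)=d\phi(x)-x,\qquad \bar h=g(c).
\]
Then $g$ is odd, strictly increasing on $[-c,c]$, and strictly decreasing on
$(-\infty,-c]$ and on $[c,\infty)$. The number $\bar h$ is the critical field
$h(\b,d)$ of \cite{EEIK}; the explicit formula given there results from
$\tanh^2c=(d-\coth\b)/(d-\tanh\b)$.

We assume throughout that $|h_0|<\bar h$. Then $h_0+g$ has three zeros,
\[
h^-<-c<h^\sharp<c<h^+ ,
\]
and it is non-negative on $[h^\sharp,h^+]$ and non-positive on
$[h^-,h^\sharp]$. For $\star\in\{-,\sharp,+\}$, the phase $\mu^\star$ is the
measure whose marginal on $\G_m$, $m\ge1$, is the Ising distribution with field
$h_0$ on $\G_{m-1}$ and total field $h^\star$ on generation $m$. These
marginals are consistent by \eqref{sum}. They define the minus, intermediate
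and plus Gibbs measures, see \cite[Chapter 12]{Geo}.

\subsection{Dynamics, good and bad configurations}

The evolved measure $\hat\mu=\mu^\star S(t)$, $t>0$, is obtained from
$\mu^\star$ by applying, independently at each site, the kernel
\begin{equation}\label{kernel}
p_t(\s_v,\eta_v)=\frac{1+e^{-t}\s_v\eta_v}{2}
=\frac{e^{h^t\s_v\eta_v}}{2\cosh h^t},
\qquad h^t=\frac12\ln\frac{1+e^{-t}}{1-e^{-t}} .
\end{equation}
The dynamical field $h^t$ decreases from $\infty$ to $0$ as $t$ grows.

\begin{defn}\label{def}
A configuration $\bar\eta$ is good for $\hat\mu$ if, for every finite set
$\L_0$ and every function $f$ of the spins in $\L_0$,
\[
\lim_{n\to\infty}\ \sup_{W,\xi^1,\xi^2}
\Big|\hat\mu\big(f\mid\bar\eta_{\G_n\setminus\L_0}\xi^1_{W\setminus\G_n}\big)
-\hat\mu\big(f\mid\bar\eta_{\G_n\setminus\L_0}\xi^2_{W\setminus\G_n}\big)\Big|=0,
\]
where $W$ runs over the finite sets containing $\G_n$. Otherwise $\bar\eta$ is
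bad.
\end{defn}

Bad configurations are the points of essential discontinuity of
\cite[Definition 2.2]{EEIK}. Using balls is no restriction, because the
supremum decreases as the inner volume grows. The measure $\hat\mu$ is Gibbs
precisely when it has no bad configuration \cite{Fer}.

\subsection{Effective fields and one-step bounds}

A \emph{pattern} is an assignment $\eta$ of values $-1,0,1$ to the vertices,
with finite support. It stands for the event that the evolved spins agree with
$\eta$ on its support. Its effective fields $x_v=x_v(\eta)$ are given by
$x_v=h^\star$ on all generations beyond the support, and, moving towards the
root, by
\begin{equation}\label{rec}
x_v=h_0+h^t\eta_v+\sum_{w\in C(v)}\phi(x_w).
\end{equation}
Since $h^\star=h_0+d\phi(h^\star)$, this holds at every vertex, and $x_v$
depends only on the values of $\eta$ at $v$ and its descendants. For $v\ne o$
we have $|x_v|\le M:=|h_0|+h^t+d\b$.

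\begin{lem}\label{rep}
Conditionally on a pattern $\eta$, the initial spins in $\G_r$ have the Ising
distribution with fields $h_0+h^t\eta_v$ for $|v|<r$ and $x_v(\eta)$ for
$|v|=r$. If $\eta_o=0$, the evolved spin at the root has conditional mean
$e^{-t}\tanh x_o(\eta)$.
\end{lem}
{\bf Proof.} By Bayes' rule and \eqref{kernel}, the conditioning multiplies
$\mu^\star$ by a constant times $\exp(h^t\sum_v\eta_v\s_v)$. This gives the
first claim for large $r$, and \eqref{sum} passes from $r$ to $r-1$. For the
second claim take $r=0$ and apply \eqref{kernel} at the root. \Cox

Let $v\neq o$, and suppose that $x_w\ge y$ for all children $w$ of $v$. As
$\phi$ is increasing, \eqref{rec} gives
\begin{equation}\label{step}
x_v\ge y+h_0+g(y)+h^t\eta_v .
\end{equation}
We single out two cases:
\begin{align}
x_v&\ge y+h^t\eta_v &&\text{if } h^\sharp\le y\le h^+, \tag{A}\label{A}\\
x_v&\ge c &&\text{if } y=c \text{ and } h_0+h^t\eta_v\ge-\bar h. \tag{B}\label{B}
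\end{align}
Reversing the signs of $h_0$, $h^\star$ and $\eta$ reverses the sign of every
$x_v$. So each lower bound has a \emph{mirror} upper bound. For example, if
$x_w\le y$ for all children and $h^-\le y\le h^\sharp$, then
$x_v\le y+h^t\eta_v$.

To test a configuration $\bar\eta$ for badness, choose $n,N\ge1$. Let
$\eta^\pm$ be the pattern which equals $\bar\eta$ on $\G_n\setminus\{o\}$,
equals $\pm1$ on the annulus $\G_{n+N}\setminus\G_n$, and vanishes elsewhere.
Suppose that there are constants $y^-<y^+$ such that, for infinitely many $n$
and a suitable $N$,
\begin{equation}\label{crit}
x_v(\eta^+)\ge y^+\quad\text{and}\quad x_v(\eta^-)\le y^-
\qquad\text{on generation }1 .
\end{equation}
Then $\bar\eta$ is bad. Indeed, by Lemma \ref{rep} the two conditional means
at the root differ by at least
\[
e^{-t}\Big[\tanh\big(h_0+(d+1)\phi(y^+)\big)
-\tanh\big(h_0+(d+1)\phi(y^-)\big)\Big]>0 .
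\]

\section{Results: total badness for \texorpdfstring{$\mu^\sharp$}{the
intermediate phase}; recovery for \texorpdfstring{$\mu^\pm$}{the other phases}}

Define $t_2\le t_3$ by
\[
h^{t_2}=\bar h+|h_0|,\qquad h^{t_3}=\bar h-|h_0| .
\]
These are the times $t_2(h_0)$ and $t_3(h_0)$ of \cite{EEIK}. In zero field
they coincide, and their common value is called $t_2$ there. The first result
contains Theorems 3.1 and 4.1 of that paper.

\begin{thm}\label{bad}
For $t\ge t_3$, every configuration is bad for $\mu^\sharp S(t)$.
\end{thm}

\begin{rem}
The annulus only has to lift the effective field from $h^\sharp$ to $c$. It
need not bring the field close to any limit. This is why a fixed width
suffices, the same for all configurations and all volumes.
\end{rem}
{\bf Proof.} Fix $\bar\eta$ and $n$, and let $N=\lceil 2c/h^t\rceil$. Since
$t\ge t_3$,
\begin{equation}\label{weak}
|h_0+h^t\bar\eta_v|\le\bar h\qquad\text{for all }v .
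\end{equation}
For the pattern $\eta^+$ and $0\le k\le N$ we have
\[
x_v\ge\min\{c,\;h^\sharp+kh^t\}\qquad\text{on generation }n+1+N-k .
\]
Indeed $x_v=h^\sharp$ for $k=0$, and since the bound lies in $[h^\sharp,h^+]$,
a plus generation raises it by $h^t$, by \eqref{A}. As $h^\sharp>-c$, the case
$k=N$ says that $x_v\ge c$ on generation $n+1$. By \eqref{B} and \eqref{weak}
this persists down to generation $1$. The mirror bounds give $x_v\le-c$ for
$\eta^-$. So \eqref{crit} holds with $y^\pm=\pm c$. \Cox

We turn to goodness. Given $\bar\eta$, let $P_n$ be the set of all patterns
which agree with $\bar\eta$ on $\G_n$, and put
\[
L_v=\lim_{n\to\infty}\inf_{\eta\in P_n}x_v(\eta),\qquad
U_v=\lim_{n\to\infty}\sup_{\eta\in P_n}x_v(\eta)\qquad(v\ne o).
\]
Both limits exist by monotonicity.

\begin{lem}\label{osc}
If none of the intervals $[L_v,U_v]$ meets $(-c,c)$, then $\bar\eta$ is good.
\end{lem}
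{\bf Proof.} Let $D=\sup_v(U_v-L_v)\le 2M$. Since $\phi'$ decreases in $|x|$,
the increment of $\phi$ over an interval of length at most $D$ outside
$(-c,c)$ is at most $\phi(c+D)-\phi(c)$. Hence \eqref{rec} gives
\[
U_v-L_v\le\sum_{w\in C(v)}\big[\phi(U_w)-\phi(L_w)\big]
\le d\phi(c+D)-d\phi(c).
\]
Taking the supremum over $v$ yields $g(c+D)\ge g(c)$, so $D=0$.

Now let $\L_0\subset\G_{r-1}$ and $n\ge r$. By Lemma \ref{rep} and
\eqref{kernel}, the conditional expectations in Definition \ref{def} are values
of one continuous function of the finitely many fields $x_v$ with $|v|=r$.
These fields do not involve the pattern on $\L_0$. Since $D=0$, they converge
as $n\to\infty$, uniformly in $W$ and $\xi^1,\xi^2$. \Cox

The next result contains Theorems 3.4 and 4.3 of \cite{EEIK}.

\begin{thm}\label{good}
For $t\ge t_3$, every configuration is good for $\mu^+S(t)$ and for
$\mu^-S(t)$.
\end{thm}
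{\bf Proof.} For $\mu^+$ the recursion starts from $h^+>c$, and \eqref{B}
applies at every vertex $v\neq o$. So $x_v\ge c$ for every pattern, and Lemma
\ref{osc} applies. The case of $\mu^-$ is the mirror image. \Cox

This completes the large-time picture. At earlier times a sufficiently wide
plus layer lifts the field to $c$ from any starting value.

\begin{lem}\label{strong}
Let $h_0+h^t>\bar h$. There is a $K$ such that, for each of the three phases,
$x_v\ge c$ on generation $j\ge1$ whenever the pattern is plus on generations
$j,\dots,j+K-1$. In particular the plus configuration is good. The mirror
statement holds if $h_0-h^t<-\bar h$.
\end{lem}
{\bf Proof.} Put $\delta=h_0+h^t-\bar h$. For $y\le c$ we have
$g(y)\ge-\bar h$, so by \eqref{step} a plus generation raises the lower bound
$y$ to $y+\delta$. After $k$ plus generations the fields are therefore at least
$\min\{c,-M+k\delta\}$. Take $K=\lceil(M+c)/\delta\rceil$. For the plus
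configuration we get $L_v\ge c$ for all $v\ne o$, and Lemma \ref{osc} applies.
\Cox

Define $t_1$, as in \cite{EEIK}, by
\[
h^{t_1}=\min\{h^+-h^\sharp,\;h^\sharp-h^-\};
\]
in zero field this reads $h^{t_1}=h^+$. We have
$h^+>h_0+d\phi(c)=h_0+\bar h+c>h_0+\bar h+h^\sharp$. Together with the mirror
inequality this shows that $t_1<t_3$. The \emph{alternating} configurations
are $\bar\eta_v=(-1)^{|v|}$ and its negative. The following theorem contains
Theorem 3.9 and Lemma 4.5 of \cite{EEIK}.

\begin{thm}\label{some}
The alternating configurations are bad for $\mu^\sharp S(t)$ if $t\ge t_1$, and
for $\mu^\pm S(t)$ if $t_1\le t<t_2$. For $t<t_3$ each of the three evolved
phases has a good configuration. Thus some, but not all, configurations are bad
for $\mu^\sharp S(t)$ when $t\in[t_1,t_3)$, and for $\mu^\pm S(t)$ when
$t\in[t_1,t_2)$.
\end{thm}
{\bf Proof.} If $t<t_3$, then $h^t+|h_0|>\bar h$, and Lemma \ref{strong}
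provides a good constant configuration.

For badness it suffices, by symmetry, to treat $\bar\eta_v=(-1)^{|v|}$. Let $n$
be even. We first arrange that
\begin{equation}\label{alt}
x_v(\eta^+)\ge h^\sharp,\qquad x_v(\eta^-)\le h^\sharp-h^t
\end{equation}
on generation $n+1$. For $\mu^\sharp$ take $N=1$, so that
$x_v(\eta^\pm)=h^\sharp\pm h^t$ there. For $\mu^\pm$ and $t<t_2$, Lemma
\ref{strong} holds for both signs with a common $K$, and we take $N=K+1$. Then
$x_v(\eta^+)\ge c>h^\sharp$ on generation $n+1$, and
$x_v(\eta^-)\le-c<h^\sharp$ on generation $n+2$. The mirror of \eqref{A} gives
the second half of \eqref{alt}.

Since $t\ge t_1$, we have $h^-\le h^\sharp-h^t$ and $h^\sharp+h^t\le h^+$. So by
\eqref{A} and its mirror, a plus generation adds $h^t$ to both bounds in
\eqref{alt}, and the next minus generation subtracts it again. Hence
\eqref{alt} holds on all odd generations down to the first, which is
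\eqref{crit}. \Cox

\begin{rem}\label{short}
Short-time Gibbsianness, which is known in much greater generality \cite{LR},
also follows from Lemma \ref{osc}. If $h^t\ge c+|h_0|+d\b$, then \eqref{rec}
gives $\eta_vx_v\ge c$ at every $v\ne o$ with $\eta_v\neq0$. So all
configurations are good for all three phases.
\end{rem}

\section{Non-zero initial field}

The proofs above hold for every $|h_0|<\bar h$. When $h_0\ne0$ the interval
$[t_2,t_3)$ is not empty, and it separates the two constant configurations. The
following statement contains Lemma 4.2 and Remark 4.4 of \cite{EEIK}.

\begin{thm}
Let $h_0\neq0$. For $\mu^\sharp S(t)$, the constant configuration with the sign
of $h_0$ is bad if and only if $t\ge t_3$. The opposite constant configuration
is bad if and only if $t\ge t_2$.
\end{thm}
{\bf Proof.} Goodness before these times is Lemma \ref{strong}. The proof of
Theorem \ref{bad} uses the time only through \eqref{weak}. For the two constant
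configurations this condition reads $h^t+|h_0|\le\bar h$ and
$\big|h^t-|h_0|\big|\le\bar h$, that is, $t\ge t_3$ and $t\ge t_2$,
respectively. \Cox

\section{Conclusion and final remarks}

In zero field we have obtained the picture of \cite{EEIK}. All three evolved
phases are Gibbs at short times, and all three have both good and bad
configurations for $t\in[t_1,t_2)$. From $t_2$ on, the intermediate phase is
totally bad, while the plus and minus phases are Gibbs again. By Lemma
\ref{strong} and Theorem \ref{good}, the plus configuration is good for the
plus phase at all times. We make no claim that $t_1$ is optimal.

No fixed point of a time-dependent map has been used, and no limit in the width
of the annulus has been taken. Lemma \ref{osc} needs no contraction constant.
This matters at the threshold time, where effective fields come arbitrarily
close to $c$ and $d\phi'(c)=1$.

Finally, the proof of Theorem \ref{bad} hardly uses the regularity of the tree.
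Take $h_0=0$ and the free-boundary state on any locally finite rooted tree in
which every vertex has at least $d$ children. The recursion starts from
$h^\sharp=0$, and \eqref{step} remains true for $y\ge0$, because additional
children contribute non-negative terms. Hence on every such tree all
configurations are bad as soon as $h^t\le h(\b,d)$.

\end{document}
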